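\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{patterns}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\sT}{\partial_{\uparrow}}
\newcommand{\sB}{\partial_{\downarrow}}
\newcommand{\sR}{\partial_{\rightarrow}}

\title{Squares suffice for the logarithmic correction\\
in modified bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modified two-neighbour bootstrap percolation starts from a random subset of
$\bbZ^2$ of density $p$ and repeatedly infects every site that has both a
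horizontal and a vertical infected neighbour. Hartarsky proved that, for some
$c>0$, the infection time $\tau$ of the origin satisfies
\[\tau\le\exp\left(\frac{\pi^2}{6p}-\frac{c\log(1/p)}{\sqrt p}\right)\]
with high probability as $p\to0$. We give a short self-contained proof, valid
for every $c<1/4$. It follows a droplet that is a square at every step. The
survival probability of this droplet is given exactly by a $2\times2$ linear
recursion, from which the logarithmic term follows by one application of the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}
Let $A\subset\bbZ^2$ contain each site independently with probability $p$, and
write $\bbP_p$ for its law. In \emph{modified two-neighbour bootstrap
percolation}, the set of sites \emph{infected} at time $t$ is given by $A_0=A$
and
\[A_{t+1}=A_t\cup\left\{z\in\bbZ^2:
A_t\cap\{z-e_i,z+e_i\}\neq\varnothing\text{ for both }i=1,2\right\},\]
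where $e_1=(1,0)$ and $e_2=(0,1)$. We write $[A]=\bigcup_{t\ge0}A_t$ for the
\emph{closure} and $\tau=\inf\{t\ge0:0\in A_t\}$ for the \emph{infection
time}. Throughout, $\lambda=\pi^2/6$.

Holroyd \cite{Holroyd03} showed that $p\log\tau\to\lambda$ in probability as
$p\to0$. Gravner and Holroyd \cite{Gravner08} improved the upper bound on
$\log\tau$ to $\lambda/p-c/\sqrt p$. For the classical two-neighbour model,
$1/\sqrt p$ is the true order of the second term, by a theorem of Hartarsky
and Morris \cite{Hartarsky19}. Hartarsky \cite{Hartarsky23} then discovered
that the modified model has an additional factor $\log(1/p)$. His proof
alternates square growth with excursions through non-square rectangles. It
splits the side lengths into dyadic scales and tunes the length of the
excursions to each scale. It then shows that different schedules of excursions
give disjoint events, counts the schedules, and weighs their number against
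the cost of an excursion.

Recently Hartarsky, Maura and Teixeira \cite{HMT26} proved that, with high
probability,
\begin{equation}
\label{eq:sharp}
\log\tau=\frac{\lambda}{p}
-\frac{\sqrt{2+\sqrt2}}{2}\cdot\frac{\log(1/p)}{\sqrt p}
+O\left(\frac1{\sqrt p}\right),
\end{equation}
confirming a prediction of Hartarsky and Teixeira \cite[Section 8.2]{HT24}.
Their upper bound comes from analysing the trajectories of a Markov chain that
records the two dimensions of a rectangle and the state of a frame around it
\cite[Sections 5 and 6]{HMT26}. We know of no other proof of the logarithmic
correction.

The purpose of this note is to give a simpler proof of the main theorem of
\cite{Hartarsky23}, which is the following statement for an unspecified $c>0$.

\begin{theorem}
\label{th:main}
For every $c\in(0,1/4)$, modified two-neighbour bootstrap percolation on
$\bbZ^2$ satisfies
\[\lim_{p\to0}\bbP_p\left(\tau\le
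\exp\left(\frac{\pi^2}{6p}-\frac{c\log(1/p)}{\sqrt p}\right)\right)=1.\]
\end{theorem}

Our droplet changes its direction of growth but never its shape. As a result,
there are no scales to separate, no schedules to count and no deviations from
the diagonal to pay for. A single inequality, valid for every side length
(Lemma~\ref{lem:gain}), does all of this work. We use no earlier result on
bootstrap percolation. On the other hand, we recover neither the sharp
constant nor the lower bound in Eq.~\eqref{eq:sharp}.

Several of the ideas are borrowed. Crossing an empty row by means of an
infected corner is due to \cite{Gravner08}. The insight that this pays off at
all lengths between $p^{-1/2}$ and $p^{-1}$ is that of \cite{Hartarsky23}.
Exact recursions that remember which sides of a droplet are blocked go back to
the numerical work of De Gregorio, Lawlor, Bradley and Dawson
\cite{DLBD04,DLBD05} (see \cite{HT24b} for an account). To our recollection,
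they also considered approximations by squares of varying position. The
interpretation of the second term as a perturbed eigenvalue comes from
\cite{HT24}, and the passage from droplets to $\tau$ is the argument of
Aizenman and Lebowitz \cite{Aizenman88}. Our contribution is the two-state
rule of Definition~\ref{def:growth} and its analysis through a geometric mean.

\section{Heuristics}
This section only motivates the proof. An infected square of side $n$ grows to
the north-east if there is an infection just above it and another just to its
right. This has probability $u_n^2$, where $u_n=1-(1-p)^n$. The product of
these factors is roughly $e^{-2\lambda/p}$, which accounts for the leading
term.

Suppose that the row above the square is empty. In
\cite{Gravner08,Hartarsky23} the droplet then grows to the right until it
meets an infection in that row, becoming elongated on the way. We let it grow
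to the right \emph{and downwards} instead. It searches the blocking row just
as fast, but it stays a square, so each step still costs about $u_n^2$. When
its north-east corner meets an infection, it gains a row and a column at the
price $p$ and can try to grow upwards again.

Hence it is enough to remember whether or not the row above is empty. For
$1\ll n\ll1/p$, the probabilities of these two states evolve approximately by
the matrix
\[u_n^2\begin{pmatrix}1&p/u_n\\1/u_n&1+p/u_n^2\end{pmatrix},\]
whose largest eigenvalue is at least $u_n^2(1+\sqrt p/u_n)$. The relative gain
per step is $\sqrt p/u_n\approx1/(n\sqrt p)$, and its sum over
$p^{-1/2}\le n\le p^{-1}$ is about $\log(1/p)/(2\sqrt p)$. We cannot simply
multiply eigenvalues, because the eigenvectors vary with $n$. However, the
geometric mean of the two probabilities makes this gain at every step,
whatever their ratio.

\section{Preliminaries}
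A set of sites is \emph{occupied} if it meets $A$, and \emph{empty} otherwise.
A \emph{rectangle} is a product of two finite intervals of $\bbZ$. The sites
outside a rectangle $R$ that have a neighbour in $R$ form four segments, which
we call its \emph{sides}. We denote the top, bottom and right ones by $\sT R$,
$\sB R$ and $\sR R$. The update rule immediately gives the following.
\begin{itemize}
\item[$(*)$] Once $R$ is infected, any infection in a side of $R$ spreads
along that side, in both directions, by at least one site per time step.
\end{itemize}
We always have $[A\cap R]\subset R$, and we call $R$ \emph{internally filled}
when equality holds. Let $\cI(B)$ be the event that $\{1,\dots,B\}^2$ is
internally filled. Theorem~\ref{th:main} reduces to the following estimate.

\begin{proposition}[Filling probability]
\label{prop:main}
There is a constant $C$ such that, for all $p\in(0,1/4]$ and all integers
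$B\ge1$,
\[\bbP_p(\cI(B))\ge
\exp\left(-\frac{2\lambda}{p}+\frac{\log(1/p)}{2\sqrt p}
-\frac{C}{\sqrt p}\right).\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $c'\in(c,1/4)$ and set
\[B=\lceil p^{-3}\rceil,\qquad
K=\left\lceil\exp\left(\frac\lambda p-\frac{c'\log(1/p)}{\sqrt p}\right)
\right\rceil,\qquad\Lambda=\{0,\dots,KB-1\}^2.\]
Tile $\Lambda$ by $K^2$ disjoint $B\times B$ squares.
Proposition~\ref{prop:main} gives $K^2\bbP_p(\cI(B))\to\infty$, so by
independence some tile is internally filled with high probability. Moreover,
every horizontal or vertical segment of $B$ sites in $\Lambda$ is occupied,
except with probability at most $2(KB)^2e^{-pB}\to0$.

Suppose that both events occur. The filled tile is infected by time $B^2$. By
$(*)$, an infected rectangle containing this tile infects any of its sides
lying in $\Lambda$ within $B$ further steps. At most $2KB$ such extensions
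cover $\Lambda$, so $\tau\le B^2+2KB^2$. As $c'>c$, this gives the required
bound for small $p$.
\end{proof}

We now describe the droplet (see Fig.~\ref{fig}). For a square
$Q=\{a+1,\dots,a+n\}\times\{b+1,\dots,b+n\}$, define
\[v(Q)=(a+n+1,b+n+1),\qquad
Q^+=Q\cup\sT Q\cup\sR Q\cup\{v(Q)\},\qquad Q^-=Q^+-e_2.\]
Thus $Q^+$ and $Q^-$ are the $(n+1)\times(n+1)$ squares extending $Q$ to the
north-east and to the south-east respectively. Note that
\begin{equation}
\label{eq:top}
\sT(Q^-)=\sT Q\cup\{v(Q)\}.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55]
\begin{scope}
\draw[fill=black!35] (0,4) rectangle (4,5);
\draw[fill=black!35] (4,0) rectangle (5,4);
\draw (0,0) rectangle (4,4);
\draw[ultra thick] (0,0) rectangle (5,5);
\node at (2,2) {$Q$};
\node at (2.5,-1.8) {(a)};
\end{scope}
\begin{scope}[shift={(8,0)}]
\draw[pattern=north east lines] (0,4) rectangle (4,5);
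\fill (4,4) rectangle (5,5);
\draw (0,0) rectangle (4,4);
\draw[ultra thick] (0,0) rectangle (5,5);
\node at (2,2) {$Q$};
\node at (2.5,-1.8) {(b)};
\end{scope}
\begin{scope}[shift={(16,0)}]
\draw[pattern=north east lines] (0,4) rectangle (5,5);
\draw[fill=black!35] (0,-1) rectangle (4,0);
\draw[fill=black!35] (4,0) rectangle (5,4);
\draw (0,0) rectangle (4,4);
\draw[ultra thick] (0,-1) rectangle (5,4);
\node at (2,2) {$Q$};
\node at (2.5,-1.8) {(c)};
\end{scope}
\end{tikzpicture}
\caption{The moves of Definition~\ref{def:growth}, with the new square drawn
in bold. Grey marks an occupied side, hatching an empty segment, and black a
site of $A$.}
\label{fig}
\end{figure}

\begin{definition}[Square growth]
\label{def:growth}
We construct a possibly finite sequence of squares $S_1\subset
S_2\subset\cdots$. If $0\notin A$, the sequence has no terms. Otherwise
$S_1=\{0\}$ and, given $S_n=Q$, we set
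\begin{itemize}
\item[(a)] $S_{n+1}=Q^+$ if $\sT Q$ and $\sR Q$ are occupied;
\item[(b)] $S_{n+1}=Q^+$ if $\sT Q$ is empty and $v(Q)\in A$;
\item[(c)] $S_{n+1}=Q^-$ if $\sT Q$ is empty, $v(Q)\notin A$, and $\sB Q$ and
$\sR Q$ are occupied.
\end{itemize}
These cases are mutually exclusive. If none applies, the sequence ends at
$S_n$.
\end{definition}

\begin{lemma}
\label{lem:basic}
Whenever $S_n$ exists, it is internally filled. For each square $Q$, the event
$\{S_n=Q\}$ depends only on $A\cap(Q\cup\sT Q)$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. In moves (a) and (c), the
two occupied sides become infected by $(*)$ and then infect the corner between
them. In move (b), the square $Q$ and the site $v(Q)$ infect one end of each
of $\sT Q$ and $\sR Q$, and $(*)$ applies again. This proves the first claim.

For the second, consider a move from $Q$ to $Q'$. The set $Q'\cup\sT Q'$
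contains $Q\cup\sT Q$, as well as all sites appearing in the condition for
that move. This is evident for (a) and (b), and follows from
Eq.~\eqref{eq:top} for (c).
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}
Set $r=1-p$, and let $u_n=1-r^n\le np$ be the probability that a given set of
$n$ sites is occupied. Define
\[x_n=\bbP_p(S_n\text{ exists and }\sT S_n\text{ is occupied}),\qquad
y_n=\bbP_p(S_n\text{ exists and }\sT S_n\text{ is empty}),\]
so that $x_1=p^2$ and $y_1=pr$.

\begin{lemma}[Recursion]
\label{lem:recursion}
For all $n\ge1$,
\[x_{n+1}=u_{n+1}(u_nx_n+py_n),\qquad
y_{n+1}=r^{n+1}(u_nx_n+py_n)+ru_n^2y_n.\]
\end{lemma}
\begin{proof}
Condition on $S_n=Q$ and on whether $\sT Q$ is occupied. The sets $\sR Q$,
$\sB Q$, $\{v(Q)\}$ and $\sT(Q^+)$ are disjoint from each other and from
$Q\cup\sT Q$. By Lemma~\ref{lem:basic}, their sites therefore still belong to
$A$ independently with probability $p$. Summing over $Q$, we see that moves
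(a), (b) and (c) are made from $S_n$ with probabilities $u_nx_n$, $py_n$ and
$ru_n^2y_n$ respectively. After (a) or (b), the new top side $\sT(Q^+)$ is
occupied with probability $u_{n+1}$ and empty with probability $r^{n+1}$.
After (c), the new top side is empty by Eq.~\eqref{eq:top}.
\end{proof}

We next turn to the geometric mean $g_n=\sqrt{x_ny_n}$, which is at most
$\bbP_p(S_n\text{ exists})$.

\begin{lemma}[Gain per step]
\label{lem:gain}
For all $n\ge1$,
\[g_{n+1}\ge(1-\sqrt p)^2\left(1+\frac1{n\sqrt p}\right)u_n^2\,g_n.\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:recursion}, the bound $u_{n+1}\ge u_n$ and the
Cauchy--Schwarz inequality,
\[g_{n+1}^2\ge ru_n^2\,(u_nx_n+py_n)(u_ny_n+r^nx_n)
\ge ru_n^2\left(u_n+\sqrt{pr^n}\right)^2g_n^2.\]
Now take square roots. We have $\sqrt r\ge1-\sqrt p$, while
$\sqrt{r^n}\ge r^n=1-u_n$ and $u_n\le np$ give
\[u_n+\sqrt{pr^n}\ge(1-\sqrt p)u_n+\sqrt p
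\ge(1-\sqrt p)\left(1+\frac1{n\sqrt p}\right)u_n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $m=\lfloor p^{-1/2}\rfloor$ and $N=m^2\le1/p$. The gains of the first $N$
steps multiply to
\[\prod_{n=1}^N\left(1+\frac1{n\sqrt p}\right)\ge\prod_{n=1}^N\frac{n+m}{n}
=\binom{N+m}{m}\ge\left(\frac Nm\right)^m=m^m.\]
Since $p\le1/4$, we have $g_1\ge p^2$ and $(1-\sqrt p)^{2N}\ge e^{-4/\sqrt p}$.
Hence Lemma~\ref{lem:gain} yields
\[g_{N+1}\ge p^2e^{-4/\sqrt p}\,m^m\prod_{n=1}^Nu_n^2.\]

If $S_{N+1}$ exists and $B\le N+1$, then $S_B$ is internally filled. It has at
most $B$ possible positions, as its leftmost column contains the origin. By
translation invariance, $\bbP_p(\cI(B))\ge g_{N+1}/(N+1)$ for these $B$. For
larger squares we use move (a) alone, which shows that
$\bbP_p(\cI(n+1))\ge u_n^2\,\bbP_p(\cI(n))$. Thus, for every $B\ge1$,
\begin{equation}
\label{eq:final}
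\bbP_p(\cI(B))\ge\frac{p^2e^{-4/\sqrt p}}{N+1}\,m^m\prod_{n=1}^\infty u_n^2.
\end{equation}
The fraction in Eq.~\eqref{eq:final} is $e^{-O(1/\sqrt p)}$, and
$m\log m=\log(1/p)/(2\sqrt p)-O(\log(1/p))$. Finally,
$r^{-k}\ge(1+p)^k\ge1+kp$, so
\[-\sum_{n=1}^\infty\log u_n=\sum_{n=1}^\infty\sum_{k=1}^\infty\frac{r^{nk}}k
=\sum_{k=1}^\infty\frac1{k(r^{-k}-1)}\le\sum_{k=1}^\infty\frac1{k^2p}
=\frac\lambda p.\]
Inserting these three estimates into Eq.~\eqref{eq:final} proves the
proposition.
\end{proof}

\end{document}
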